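\documentclass[10pt,onecolumn,draftcls,journal]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\mathbf{L}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{On the sharpness of the pigeon hole bound for error events in MIMO MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
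\maketitle

\begin{abstract}
This work studies how fast the determinants of full-rate lattice space-time codes must decay in the multiple-input multiple-output (MIMO) multiple access channel (MAC). The generalized pigeon hole bound of Ernvall, Lahtonen, Lu and Vehkalahti bounds the minimum determinant of every error event by a product of powers of the constellation sizes. For several users it was known to be attained only when all are in error and a single constellation grows.

We decide for which antenna numbers $n$ and code lengths $k$ the bound can be improved. If $n$ divides $k$, then for every error event it is attained up to a constant on a full-dimensional cone of rates. For two users and $k=2n$ it is attained at all rates. If $n$ does not divide $k$, it can be multiplied by a factor that tends to zero.

When $n$ divides $k$ we also give one explicit code whose decay exponent in each user is optimal for all error events at once. Finally, for $U$ single antenna users with a prescribed common rate and $k=U$, we lower the achievable decay exponent from $U(U-1)$ to $U(U-1)/2$.
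\end{abstract}

\section{Introduction}

Consider $U$ synchronized users who share a Rayleigh fading channel. Each has $n$ transmit antennas and sends an $n\times k$ matrix, taken from a finite piece of a lattice of its own. The pairwise probability that a given set of users is decoded in error is controlled by the determinant criterion of \cite{TSC}, applied to the stacked codeword differences of these users. One therefore wants to know how large these determinants can be kept as the constellations grow.

Lu et al.\ \cite{LLVH} showed with the pigeon hole principle that the determinants must decay polynomially. Lahtonen et al.\ \cite{decay} proved that the minimum determinant of the two-user code of Badr and Belfiore \cite{BB} lies between constant multiples of $N^{-2}$ and $N^{-5/3}$, where $N$ is the range of the integer coefficients. The pigeon hole principle gives only $N^{-1}$, and they suggested that inverse square decay might be essentially the best possible.

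The closest work to ours is that of Ernvall, Lahtonen, Lu and Vehkalahti \cite{ELLV}, which builds on \cite{E,EV}. It extends the pigeon hole bound to all error events and all rates. For $k=Un$ it also constructs codes in which an event with $u>1$ users has determinants at least a constant times $(N_1\cdots N_u)^{-(U-1)n}$. The two bounds agree when $u=U$ and only one of the $N_j$ grows. They do not agree for $1<u<U$, nor when two rates grow.

In this paper we show that every exponent in the bound of \cite{ELLV} is optimal when $n\mid k$, and we strengthen the bound when $n\nmid k$. For two users and $k=2n$ this gives the best minimum determinant at every pair of rates, up to a constant. In the single antenna case it has order $N^{-1}$, and not $N^{-2}$. The codes that attain it depend on the rates, but we also obtain fixed codes that come arbitrarily close at infinitely many rates. For three or more users at equal rates we do not determine the optimum; see Section \ref{conclusion}.

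Our constructions use several known ideas. The single user lattices are multi-block codes from division algebras \cite{Lu,YB}, and the use of a valuation to force full rank comes from \cite{ELLV}. The matrices of our explicit code are skew Vandermonde matrices in the sense of Lam and Leroy \cite{LL}. These also underlie linearized Reed--Solomon codes \cite{MP}, which were applied to single user space-time coding in \cite{SK}. For prescribed rates we average over Construction A lattices as in \cite{Loe,Cam}. Nested lattices of this kind are familiar from \cite{NG}. The case $n\nmid k$ follows Raghunathan's approach to the Oppenheim conjecture through orbit closures, which Kim and Oh \cite{KO} recently applied to determinants of square real matrices.

\subsection{Multi-user codes, error events and decay functions}

A \emph{code} assigns to user $j$ a basis $B_{j,1},\dots,B_{j,2nk}$ of the real vector space $M_{n\times k}(\C)$. We write $\La_j$ for the lattice it generates and, for real $N\ge1$,
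$$
\La_j(N)=\Big\{\sum_i b_iB_{j,i}\ \Big|\ b_i\in\Z,\ |b_i|\le N\Big\}.
$$
Let $\|X\|$ be the Frobenius norm and put $\Delta(X)=\sqrt{\det(XX^\dagger)}$. By the Cauchy--Binet formula, $\Delta(X)$ is at least the absolute value of every maximal minor of $X$.

\begin{definition}
Let $\I$ be a set of $u$ users, where $un\le k$. Its \emph{decay function} $D_\I$ is the minimum of $\Delta(X)$ over all $un\times k$ matrices $X$ obtained by stacking nonzero $X_j\in\La_j(N_j)$, $j\in\I$.
\end{definition}

When only one event is considered, we label its users $1,\dots,u$, call $\N=(N_1,\dots,N_u)$ a \emph{profile} and write $D(\N)$. A code satisfies the \emph{generalized rank criterion} if its decay functions never vanish.

Scaling the bases changes $D$ at will, so different codes can only be compared after a normalization.

\begin{definition}
A code is \emph{$\kappa$-regular} if for all users $j$ and all real $b_i$
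$$
\kappa^{-1}\max_i|b_i|\le\Big\|\sum_ib_iB_{j,i}\Big\|\le\kappa\max_i|b_i|.
$$
We let $D^*_\kappa(\N)$ be the supremum of $D(\N)$ over all $\kappa$-regular codes.
\end{definition}

Every code is $\kappa$-regular for some $\kappa$, and the $\kappa$-regular codes form a compact set. The constants implied by $\ll$, $\gg$ and $\asymp$ never depend on the profile.

\section{Upper bounds for the decay of determinants}

Put
$$
a_j=\frac{n^2(j-1)}{k-n(j-1)},\qquad P(\N)=\prod_{j=2}^{u}N_j^{-a_j}.
$$
With the users listed in reverse order, the generalized pigeon hole bound of \cite{ELLV} reads
\begin{equation}\label{pigeon}
D(\N)\ll P(\N).
\end{equation}
It holds for every labelling of the users, and is strongest when $N_1\le\dots\le N_u$. We repeat its proof in order to keep track of the constant and of the first user.

\begin{lemma}\label{upper}
Every $\kappa$-regular code satisfies
$$
D(\N)\le K\,D_{\{1\}}(N_1)\,P(\N),
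$$
where $K$ depends only on $n$, $k$ and $\kappa$.
\end{lemma}

\begin{IEEEproof}
Let $X_1$ attain $D_{\{1\}}(N_1)$, and suppose that $X_1,\dots,X_{j-1}$ have been chosen. If their rows are dependent, then $D(\N)=0$. Otherwise the rows span a complex subspace of dimension $d=n(j-1)$. Let $\mathrm{pr}$ project each row onto its orthogonal complement.

At least $N_j^{2nk}$ points of $\La_j$ have all coefficients in $[0,N_j]$. Their projections lie in a ball of radius $\kappa N_j$ in a real space of dimension $2n(k-d)$. Hence two of the points have a difference $X_j\in\La_j(N_j)\setminus\{0\}$ with $\|\mathrm{pr}(X_j)\|\ll N_j^{-d/(k-d)}$. Appending $X_j$ to the stack multiplies $\Delta$ by $\Delta(\mathrm{pr}(X_j))\le\|\mathrm{pr}(X_j)\|^n\ll N_j^{-a_j}$.
\end{IEEEproof}

As $D_{\{1\}}(N_1)\le\kappa^n$, this gives \eqref{pigeon}. The first user can be prevented from contributing to the decay only if its lattice has non-vanishing determinant (NVD). The proof of the next theorem uses quite different tools from the rest of the paper, and we postpone it to the Appendix.

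\begin{thm}\label{nvd}
If a lattice $\La\subset M_{n\times k}(\C)$ of rank $2nk$ satisfies $\inf_{0\ne X\in\La}\Delta(X)>0$, then $n$ divides $k$.
\end{thm}

\begin{corollary}\label{littleo}
Suppose that $n\nmid k$. For each $\kappa$ there is a function $\eta$ with $\eta(N)\to0$ as $N\to\infty$ such that, for all profiles,
$$
D^*_\kappa(\N)\le\eta(N_1)\,P(\N).
$$
\end{corollary}

\begin{IEEEproof}
For fixed $N$, the number $D_{\{1\}}(N)$ is a continuous function of the basis. By Theorem \ref{nvd} these functions decrease to zero pointwise. By Dini's theorem they do so uniformly on the compact set of $\kappa$-regular bases. Now apply Lemma \ref{upper}.
\end{IEEEproof}

\section{Lower bounds for the decay}\label{preview}

From here until the Appendix we assume that $k=mn$ for an integer $m$. This includes the minimum delay case $k=Un$. We first collect the results and illustrate them by examples. The constructions and proofs follow in Sections \ref{constructions} and \ref{analysis}.

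\begin{definition}
For $2\le j\le m$ put $e_j=n(k-n(j-1))$ if $j<m$, and put $e_m=1$. A profile is \emph{spread} if
$$
N_j\ge(N_1\cdots N_{j-1})^{e_j}\qquad\text{for }j=2,\dots,u.
$$
\end{definition}

In the coordinates $\log N_j$, which are essentially proportional to the rates, the spread profiles form a cone with non-empty interior.

\begin{result}[Lemma \ref{upper} and Theorem \ref{sharp}]\label{res1}
If $\kappa$ is large enough in terms of $n$ and $k$, then
$$
D_\kappa^*(\N)\asymp P(\N)\qquad\text{for all spread profiles }\N.
$$
In particular, for all $N_1,N_2,N_3\ge1$,
\begin{align*}
D^*_\kappa(N_1,N_2)&\asymp\max(N_1,N_2)^{-n}&&\text{if }k=2n,\\
D^*_\kappa(1,N_2,N_3)&\asymp\min(N_2,N_3)^{-n/2}\max(N_2,N_3)^{-2n}&&\text{if }k=3n.
\end{align*}
\end{result}

In \cite{ELLV} the code is fixed and the constant may depend on it. The next result shows that this does not leave room for a better bound.

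\begin{result}[Corollary \ref{littleo} and Theorem \ref{fixed}]
Let $n$, $k$ and $u\le k/n$ be arbitrary. A positive function $\eta$ tending to zero, such that every code satisfies
$$
D(\N)\ll\eta(\min_jN_j)\,P(\N)
$$
with a constant depending on the code, exists if and only if $n\nmid k$.
\end{result}

We then turn to codes that are good at all rates and for all events simultaneously.

\begin{result}[Theorem \ref{explicit}]
For every $U\le m$ there is an explicit $U$-user code such that every set $\I$ of $u$ users satisfies
$$
D_\I\gg\prod_{j\in\I}N_j^{-\frac{n(u-1)}{m-u+1}}.
$$
No code satisfies such a bound with a smaller exponent for any one of the users.
\end{result}

For $m=U$ the exponent in \cite{ELLV} is $(U-1)n$ for every $u>1$. Ours is smaller for all $1<u<U$. For $u=2$ it is $n/(U-1)$.

\begin{result}[Theorem \ref{flag}]
If $n=1$, $k=u=U$ and $\kappa$ is large enough, then
$$
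D^*_\kappa(N,\dots,N)\gg N^{-U(U-1)/2}.
$$
\end{result}

The code of \cite{ELLV} gives $N^{-U(U-1)}$ here.

\begin{exam}
Let $n=1$ and $k=u=2$. Take a Gaussian prime $\pi$ whose norm $p$ is a large constant times $N^4$, and put
$$
\La_1=\Z[i]^2,\qquad\La_2=p^{-1/4}\{(y_1,y_2)\in\Z[i]^2\mid y_2\equiv ty_1\bmod\pi\}.
$$
For most $t$, the lattice $\La_2$ has a regular basis and no nonzero $x\in\La_1(N)$ satisfies $x_2\equiv tx_1\pmod\pi$. If $p^{-1/4}y\in\La_2(N)$ is nonzero, then $y$ is too short to be divisible by $\pi$. Thus $x$ and $y$ are independent modulo $\pi$, and their determinant is a nonzero Gaussian integer. It follows that $D(N,N)\ge p^{-1/4}\gg N^{-1}$.
\end{exam}

\begin{exam}
Let $n=1$ and $k=U=3$. Take a cyclic cubic extension of $\Q(i)$ with automorphism $\sigma$ and an inert prime $\varpi$. Our explicit code consists of the matrices
$$
\begin{pmatrix}
x_1&\sigma(x_1)&\sigma^2(x_1)\\
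x_2&\varpi\,\sigma(x_2)&\varpi^2\sigma^2(x_2)\\
x_3&\varpi^2\sigma(x_3)&\varpi^4\sigma^2(x_3)
\end{pmatrix}
$$
with algebraic integers $x_j$. The first two rows have the minors $w=\varpi x_1\sigma(x_2)-\sigma(x_1)x_2$ and $\varpi\sigma(w)$. So two of the three conjugates of $w$ are at most $\Delta$, and the third is $O(N_1N_2)$. As the norm of $w$ is a nonzero Gaussian integer, $D_{\{1,2\}}\gg(N_1N_2)^{-1/2}$. The bound in \cite{ELLV} is $(N_1N_2)^{-2}$.
\end{exam}

\section{Constructions}\label{constructions}

\subsection{The division algebra}\label{algebra}

Fix an integer $f\ge1$. We will use the values $f=m$ and $f=1$. Choose a prime $\ell\equiv1\pmod{2fn}$, and let $E\subset\C$ be the compositum of $\Q(i)$ and the subfield of degree $fn$ of $\Q(\zeta_\ell)$. Then $E/\Q(i)$ is cyclic of degree $fn$. Let $\sigma$ generate its Galois group, put $\tau=\sigma^f$, and let $F$ be the fixed field of $\tau$.

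By Dirichlet's theorem there is a prime $q\equiv1\pmod4$ that is a primitive root modulo $\ell$. A Gaussian prime $\varpi$ dividing $q$ is inert in $E$. The corresponding valuation $v$ of $E$, with $v(\varpi)=1$, is therefore invariant under $\sigma$. Define
$$
\D=\bigoplus_{a=0}^{n-1}z^aE,\qquad\Lambda=\bigoplus_{a=0}^{n-1}z^a\OO_E,
$$
where $z^n=\varpi$ and $xz=z\tau(x)$ for $x\in E$. We extend $\sigma$ to an automorphism of $\D$ by $\sigma(z)=z$, and we put
$$
v\Big(\sum_az^ax_a\Big)=\min_a\,(v(x_a)+a/n).
$$
The minimum is attained by just one term, so $v(xy)=v(x)+v(y)$. Hence $\D$ is a division algebra and $v$ is a $\sigma$-invariant valuation on it.

Let $\psi:\D\to M_n(E)$ be the left regular representation. For $0\le s<n$, column $s$ of $\psi(x)$ consists of the numbers $\tau^s(x_a)$, $0\le a<n$, some of them multiplied by $\varpi$. In particular $\psi(\sigma x)=\sigma(\psi(x))$. We apply $\psi$ to matrices over $\D$ block by block.

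\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $M\in M_u(\Lambda)$, then $\det\psi(M)\in\OO_F$. It is nonzero if $M$ is invertible over $\D$.
\item The map $x\mapsto(\psi(x),\psi(\sigma x),\dots,\psi(\sigma^{f-1}x))$ takes $\Lambda$ bijectively onto a lattice of full rank in $M_{n\times fn}(\C)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The entries of $\psi(M)$ lie in $\OO_E$. Since $\tau(\psi(x))=\psi(z)^{-1}\psi(x)\psi(z)$, the determinant is fixed by $\tau$. As $\psi$ is a ring homomorphism, it preserves invertibility. This proves (i).

In (ii) the entries are, up to fixed nonzero factors, the numbers $\sigma^t(x_a)$ for $0\le t<fn$ and $0\le a<n$, each occurring once. The image is thus a rescaled product of $n$ Minkowski embeddings of $\OO_E$.
\end{IEEEproof}

\subsection{A code for all error events}

Take $f=m$ and put $\gamma_j=\varpi^{j-1}$.

\begin{definition}\label{code}
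In the code $V_{U,n,m}$ the lattice of user $j$ consists of the matrices
$$
\big(\psi(x),\ \gamma_j\psi(\sigma x),\ \gamma_j^2\psi(\sigma^2x),\ \dots,\ \gamma_j^{m-1}\psi(\sigma^{m-1}x)\big),\qquad x\in\Lambda.
$$
Its basis is the image of a fixed $\Z$-basis of $\Lambda$.
\end{definition}

These lattices have full rank by Lemma \ref{basic}. The generalized rank criterion comes from the following Newton polygon argument.

\begin{lemma}\label{vandermonde}
Let $|\I|=u$ and let $x_j\in\D$ be nonzero for $j\in\I$. Then the matrix $M=\big(\gamma_j^t\sigma^t(x_j)\big)_{j\in\I,\ 0\le t<u}$ is invertible over $\D$.
\end{lemma}

\begin{IEEEproof}
Suppose that $My=0$ for a nonzero column $y=(y_t)\in\D^u$, and put
$$
\phi(s)=\min_{t:\,y_t\ne0}\,(ts+v(y_t)).
$$
This function is concave and piecewise linear with slopes in $\{0,\dots,u-1\}$, so it has at most $u-1$ corners. In the equation $\sum_t\gamma_j^t\sigma^t(x_j)y_t=0$, term $t$ has valuation $v(x_j)+t(j-1)+v(y_t)$. The least valuation must occur at least twice, so $\phi$ has a corner at $s=j-1$. This gives $u$ corners, a contradiction.
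\end{IEEEproof}

\subsection{Lattices for prescribed rates}\label{subspaces}

Now take $f=1$, so that $F=\Q(i)$. We identify $\Lambda^m$ with the full lattice
$$
\La_0=\{(\psi(x_1),\dots,\psi(x_m))\mid x_1,\dots,x_m\in\Lambda\}\subset M_{n\times k}(\C).
$$

Call a prime $p$ \emph{admissible} if $p\equiv1\pmod{4\ell}$. For all large $x$ there is an admissible prime in $[x,2x]$. Such a prime differs from $q$ and splits completely in $E$. Fix a prime $\mathfrak P$ of $E$ above $p$, let $\pi$ be the Gaussian prime below $\mathfrak P$, and denote reduction modulo $\mathfrak P$ by a bar. By the description of $\psi$ and the Chinese remainder theorem, reduction gives isomorphisms
$$
\Lambda/\pi\Lambda\cong M_n(\F_p),\qquad\La_0/\pi\La_0\cong M_{n\times k}(\F_p).
$$
If $M\in M_u(\Lambda)$ and $\overline{\psi(M)}$ has corank at least $t$, then $\mathfrak P^t$ divides $\det\psi(M)$. This determinant is a Gaussian integer and $\mathfrak P$ is unramified, so
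\begin{equation}\label{corank}
|\det\psi(M)|\ge p^{t/2}\qquad\text{if $M$ is invertible over $\D$.}
\end{equation}

For a subspace $C\subseteq\F_p^k$ of dimension $c$, define
$$
\La[C]=\{X\in\La_0\mid\text{all rows of $\bar X$ lie in $C$}\},\qquad\rho=p^{(k-c)/(2k)}.
$$
The index of $\La[C]$ in $\La_0$ is $p^{n(k-c)}=\rho^{2nk}$. Hence $\rho^{-1}\La[C]$ has the same covolume as $\La_0$.

\begin{lemma}\label{random}
Let $C$ be chosen uniformly among the subspaces of dimension $c$. The probability that $\La[C]$ has a nonzero element of norm at most $\epsilon\rho$ is at most $4(n+1)(3\epsilon)^{2nk}$.
\end{lemma}

\begin{IEEEproof}
Let $S\subseteq\F_p^n$ be a subspace of dimension $r$. The matrices $X\in\La_0$ for which all columns of $\bar X$ lie in $S$ form a lattice. Applying \eqref{corank} to a nonzero block of $X$, we see that its nonzero elements satisfy
\begin{equation}\label{short}
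\|X\|\ge p^{(n-r)/(2n)}.
\end{equation}
By packing disjoint balls, at most $(3R)^{2nk}p^{-k(n-r)}$ of them have norm at most $R$.

There are at most $4p^{r(n-r)}$ choices of $S$. If $\bar X$ has rank $r$, then $X\in\La[C]$ has probability at most $p^{-r(k-c)}$, and probability zero if $r>c$. With $R=\epsilon\rho$, the matrices of rank $r\le\min(n,c)$ therefore contribute at most
$$
4(3\epsilon)^{2nk}\,p^{\,n(k-c)-k(n-r)+r(n-r)-r(k-c)}=4(3\epsilon)^{2nk}\,p^{-(n-r)(c-r)}.
$$
The last exponent is not positive, and we sum over $r$.
\end{IEEEproof}

Fix $\epsilon_0\in(0,1)$ so that this probability is at most $1/(4k)$. Call $C$ \emph{good} if all nonzero elements of $\La[C]$ have norm greater than $\epsilon_0\rho$. Lattices of a given covolume with no vector shorter than $\epsilon_0$ form a compact set, by Mahler's criterion. So there is $\kappa_0=\kappa_0(n,k)$ such that $\rho^{-1}\La[C]$ has a $\kappa_0$-regular basis whenever $C$ is good. We always use such a basis. This covers $\La_0$ itself, which is the case $c=k$.

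\section{On the decay functions of the constructed codes}\label{analysis}

\subsection{The explicit code}

\begin{thm}\label{explicit}
For the code $V_{U,n,m}$ and every set $\I$ of $u\le m$ users,
$$
\Big(\prod_{j\in\I}N_j\Big)^{-a_u}\ll D_\I\ll\Big(\max_{j\in\I}N_j\Big)^{-a_u},\qquad a_u=\frac{n(u-1)}{m-u+1}.
$$
If any code satisfies $D_\I\gg\prod_{j\in\I}N_j^{-b_j}$ for all profiles, then $b_j\ge a_u$ for all $j\in\I$.
\end{thm}

\begin{IEEEproof}
The upper bound is \eqref{pigeon} with the largest user listed last. It holds for every code, and letting a single $N_j$ grow gives the last claim.

Let $X$ be the stack of the codewords given by nonzero $x_j\in\Lambda$, $j\in\I$. Let $M$ be as in Lemma \ref{vandermonde} and put $w=\det\psi(M)$. Then $w$ is a nonzero element of $\OO_F$.

For $0\le s\le m-u$, consider the minor of $X$ on the consecutive block columns $s,\dots,s+u-1$. Its blocks are $\gamma_j^{s+t}\psi(\sigma^{s+t}x_j)$, and $\sigma$ fixes $\gamma_j$. So the minor equals
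$$
\sigma^s(w)\prod_{j\in\I}\gamma_j^{ns}.
$$
Since $|\gamma_j|\ge1$, we get $|\sigma^s(w)|\le\Delta(X)$ for these $m-u+1$ values of $s$.

All conjugates of the entries of $\psi(x_j)$ are $O(N_j)$. By Hadamard's inequality, each of the other $u-1$ conjugates of $w$ over $\Q(i)$ is $O(\prod_jN_j^n)$. Therefore
$$
1\le|N_{F/\Q(i)}(w)|=\prod_{s=0}^{m-1}|\sigma^s(w)|\ll\Delta(X)^{m-u+1}\prod_{j\in\I}N_j^{n(u-1)},
$$
which is the lower bound.
\end{IEEEproof}

\subsection{Codes that attain the pigeon hole bound}

\begin{thm}\label{sharp}
Let $k=mn$ and $u\le m$. For every spread profile $\N$ there is a $\kappa_0$-regular code with $D(\N)\gg P(\N)$. The implied constant depends only on $n$ and $k$.
\end{thm}

\begin{IEEEproof}
Let $A>\kappa_0$ be a large constant, depending only on $n$ and $k$. Put $\La_1=\La_0$ and $\rho_1=1$. For $2\le j\le u$ put
$$
c_j=\begin{cases}k-n(j-1)&\text{if }j<m,\\1&\text{if }j=m,\end{cases}
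$$
and choose an admissible prime $p_j$ with
$$
(AN_j)^{2k/c_j}\le p_j\le2(AN_j)^{2k/c_j}.
$$
Let $\rho_j=p_j^{(k-c_j)/(2k)}$. We will take $\La_j=\rho_j^{-1}\La[C_j]$ for a good subspace $C_j\subset\F_{p_j}^k$ of dimension $c_j$. A \emph{word} of user $j$ will mean a nonzero element of $\rho_j\La_j(N_j)$. All words lie in $\La_0\subset\D^m$.

We choose the $C_j$ one at a time, so that any words $X_1,\dots,X_j$ of the first $j$ users are left linearly independent over $\D$. This is clear for $j=1$. Assume that it holds for $j-1$, and let bars refer to $p=p_j$.

Let $\Pi\subset\D^m$ be the left span of some words $X_1,\dots,X_{j-1}$. Then $\Pi\cap\La_0$ is a direct summand of the $\Z[i]$-module $\La_0$, of rank $n^2(j-1)$. Its reduction has dimension $n^2(j-1)$ and is closed under left multiplication by $M_n(\F_p)$. So the reduction consists of all matrices whose rows lie in a certain subspace $\bar\Pi\subset\F_p^k$ of dimension $d=n(j-1)$.

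The space $\bar\Pi$ contains at most $2p^{d-1}$ lines. Each lies in a random $C_j$ with probability at most $p^{c_j-k}$. Hence
$$
\Pr\{\bar\Pi\cap C_j\ne0\}\le\begin{cases}2/p&\text{if }j<m,\\2/p^n&\text{if }j=m.\end{cases}
$$
Write $Q=(N_1\cdots N_{j-1})^{2nk}$. There are at most $3^{2nku}Q$ spaces $\Pi$. Because $\N$ is spread, we have $p\ge A^2Q$ if $j<m$, and $p^n\ge A^2Q$ if $j=m$. For large $A$, the probability that $C_j$ meets some $\bar\Pi$ nontrivially is thus below $1/2$. By Lemma \ref{random} there is a good $C_j$ with $\bar\Pi\cap C_j=0$ for all $\Pi$.

A word $X_j$ has norm at most $\kappa_0N_j\rho_j\le\kappa_0A^{-1}p^{1/2}<p^{1/2}$. By \eqref{short} with $r=0$, we have $\bar X_j\ne0$. The rows of $\bar X_j$ lie in $C_j$, so they do not all lie in $\bar\Pi$. Thus $X_j\notin\Pi$, and the induction is complete.

Now let $X$ be a stack of words $X_1,\dots,X_u$. As a $u\times m$ matrix over $\D$ it has an invertible $u\times u$ submatrix. So $\Delta(X)\ge1$ by Lemma \ref{basic}. The stack of the corresponding codewords has $\Delta$ equal to $\Delta(X)\prod_j\rho_j^{-n}$. For $2\le j<m$,
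$$
\rho_j^{-n}=p_j^{-n^2(j-1)/(2k)}\asymp N_j^{-n^2(j-1)/c_j}=N_j^{-a_j}.
$$
This proves the theorem if $u<m$ or $u=1$.

If $u=m\ge2$, the reduction of $X_m$ at $p_m$ has rank one. Then $\bar X$ has corank at least $n-1$, and \eqref{corank} gives $\Delta(X)\ge p_m^{(n-1)/2}$. The last user therefore contributes
$$
\rho_m^{-n}p_m^{(n-1)/2}=p_m^{-(k-n)/(2k)}\asymp N_m^{-(k-n)}=N_m^{-a_m}.
$$
\end{IEEEproof}

We next pass to a single code.

\begin{thm}\label{fixed}
Let $k=mn$ and $u\le m$. Let $\N^{(1)},\N^{(2)},\dots$ be spread profiles and let $\epsilon_s\to0$ be positive numbers. There is a code that satisfies the generalized rank criterion and has
$$
D(\N^{(s)})>\epsilon_sP(\N^{(s)})
$$
for infinitely many $s$.
\end{thm}

\begin{IEEEproof}
Identify the set of $u$-user codes with $GL_{2nk}(\R)^u$, and let $\Omega$ be a non-empty open subset. We claim that there is $\delta>0$ such that, for every spread $\N$, some code in $\Omega$ has $D(\N)\ge\delta P(\N)$.

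The tuples $R\in GL_{2nk}(\Q)^u$ act on codes by rational changes of the bases, and they are dense in the group. So the open sets $R^{-1}\Omega$ cover all codes, and finitely many of them cover the $\kappa_0$-regular codes. Let $b$ be a common denominator of these finitely many $R$. There is $T\ge1$ such that, if $R$ changes the lattices $\La_j$ into $\La'_j$, then $b\La'_j(N)\subseteq\La_j(TN)$ for all $N$.

Put $T_1=T$ and $T_j=(T_1\cdots T_{j-1})^{e_j}$. If $\N$ is spread, then so is $\N'=(T_jN_j)_j$. Apply Theorem \ref{sharp} to $\N'$, and move the resulting code into $\Omega$ by one of the $R$. The new code has $D(\N)\gg b^{-un}P(\N')\gg P(\N)$, as claimed.

For each $t$, let $G_t$ be the set of codes with $D(\N^{(s)})>\epsilon_sP(\N^{(s)})$ for some $s\ge t$. This set is open, and it is dense by the claim. The generalized rank criterion is a countable family of open dense conditions, one for each choice of integer coefficients. By Baire's theorem some code satisfies all of them and lies in every $G_t$.
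\end{IEEEproof}

\begin{remark}
For two users and $k=2n$ the profiles $(N,N)$ are spread. So for each $\delta>n$ there is a code for which $D(N,N)\ll N^{-\delta}$ is false. In particular, the inverse square decay suggested in \cite{decay} for $n=1$ does not hold as an upper bound for all codes and all large $N$.
\end{remark}

\subsection{Single antenna users at equal rates}

For equal rates and more than two users it is better to give all users the same prime.

\begin{thm}\label{flag}
Let $n=1$ and $k=U$. For every $N\ge1$ there is a $\kappa_0$-regular $U$-user code with
$$
D(N,\dots,N)\gg N^{-U(U-1)/2},
$$
where the implied constant depends only on $U$.
\end{thm}

\begin{IEEEproof}
Here $\La_0=\Z[i]^U$. Take a large constant $A>\kappa_0/\epsilon_0$ and an admissible prime $p$ with $(AN)^{2U}\le p\le2(AN)^{2U}$. Choose a uniformly random complete flag
$$
0=C_0\subset C_1\subset\dots\subset C_U=\F_p^U.
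$$
Each $C_j$ is uniform among the subspaces of dimension $j$, and $C_0$ is good. By Lemma \ref{random} we may assume that all $C_j$ are good. Put $\rho_j=p^{(U-j)/(2U)}$ and $\La_j=\rho_j^{-1}\La[C_j]$.

A nonzero $X_j\in\rho_j\La_j(N)$ satisfies
$$
\|X_j\|\le\kappa_0N\rho_j\le\kappa_0A^{-1}\rho_{j-1}<\epsilon_0\rho_{j-1}.
$$
Since $C_{j-1}$ is good, $\bar X_j\in C_j\setminus C_{j-1}$. The vectors $X_1,\dots,X_U$ are thus independent modulo $\pi$, and their determinant is a nonzero Gaussian integer. Hence
$$
D(N,\dots,N)\ge\prod_{j=1}^U\rho_j^{-1}=p^{-(U-1)/4}\gg N^{-U(U-1)/2}.
$$
\end{IEEEproof}

\section{Appendix}

Here we prove Theorem \ref{nvd}. We use two published results.

\begin{thm}[Ratner \cite{Rat}; Shah {\cite[Prop.~3.2]{Shah}}]\label{ratner}
Let $\La$ be a full lattice in a real vector space, and give the space the rational structure $V=\La\otimes\Q$. Let $G\subseteq SL(V_\R)$ be generated by unipotent one-parameter subgroups, and let $\mathbf H$ be the smallest algebraic $\Q$-subgroup containing $G$. Then the closure of $G\La$ in the space of lattices is $\mathbf H(\R)^0\La$.
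\end{thm}

\begin{thm}[Deligne {\cite[Sec.~1.3]{Del}}; Serre \cite{Ser}]\label{deligne}
Let $W$ be an irreducible module of a complex simple Lie algebra $\s$. Suppose that a semisimple element $h\in\s$ has exactly two eigenvalues on $W$, and that they differ by $1$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\s$ acts as $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$.
\item $\s=\mathfrak{sl}_d$ and $W=\bigwedge^t\C^d$ with $2\le t\le d-2$, and $h$ is conjugate to $\pm\mathrm{diag}(1-\frac1d,-\frac1d,\dots,-\frac1d)$.
\item $\s=\mathfrak{so}_d$ with $d\ge7$, $W$ is a spin or half-spin module, and $h$ has eigenvalues $1,-1,0,\dots,0$ on $\C^d$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}[The proof of Theorem \ref{nvd}]
We may assume that $n\ge2$.

\emph{A rational Lie algebra without nilpotents.} Let $G=SL_n(\C)$ act on $M_{n\times k}(\C)$ from the left, and let $\g$ be its real Lie algebra. We have $\|gX\|^n\ge\Delta(gX)=\Delta(X)$ for $g\in G$. So the nonzero vectors of the lattices in the closure of $G\La$ are bounded away from zero. By Theorem \ref{ratner} this closure is $\mathbf H(\R)^0\La$.

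Let $\h$ be a Levi subalgebra, over $\Q$, of the Lie algebra of $\mathbf H$. It has no nonzero nilpotent element. Otherwise the Jacobson--Morozov theorem would give an element of $\h$ with a negative integer eigenvalue on $V$. Its one-parameter group would then shrink a nonzero vector of $\La$ to zero.

By Malcev's theorem a conjugate of $\g$ lies in $\h_\R$. Conjugation does not change the isomorphism type of the representation. We may therefore assume that $\g\subseteq\h_\R$ and that $V_\R\cong(\C^n)^k$ as a $\g$-module.

Discard the simple ideals of $\h$ onto which $\g$ projects trivially. Each irreducible $\h$-summand of $V$ becomes, over $\R$, a sum of copies of $\C^n$. It suffices to prove that the number of copies is divisible by $n$ for each summand. So we assume that $V$ is irreducible, discard the ideals that act trivially on it, and replace $\g$ by its projection.

The associative algebra $\A$ generated by $\h$ in $\mathrm{End}(V)$ is simple. Write $\A\cong M_r(\mathcal B)$, where $\mathcal B$ is a division algebra of index $e$ with center $Z$. Then
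$$
V_\C=\bigoplus_{W\in\mathcal W}W^{\oplus e},\qquad\A_\C=\prod_{W\in\mathcal W}\mathrm{End}(W),\qquad\dim W=re,
$$
where $\mathcal W$ is one Galois orbit of irreducible $\h_\C$-modules.

On the other hand, $\g_\C=\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ and $V_\C\cong S^{\oplus k}\oplus S'^{\oplus k}$, where $S$ and $S'$ are the standard modules of the two summands. If $\mu(W)$ is the multiplicity of $S$ in $W$, then
\begin{equation}\label{mult}
k=e\sum_{W\in\mathcal W}\mu(W).
\end{equation}

\emph{Tensor products.} Each $W$ is a tensor product of nontrivial irreducible modules of distinct simple ideals of $\h_\C$. Call these its factors. Highest weights add in a tensor product, and only $S$ and $S'$ occur in $W$. So $\g_\C$ acts nontrivially on exactly one factor. That factor is a sum of copies of $S$ and $S'$, and its dimension is divisible by $n$.

Every simple ideal of $\h_\C$ is Galois conjugate to one onto which $\g_\C$ projects nontrivially. Hence every factor is conjugate to a factor on which $\g_\C$ acts nontrivially, and so every factor has dimension divisible by $n$. All $W$ have the same number of factors. If this number is at least two, then $n\mid\mu(W)$ for all $W$, and \eqref{mult} gives $n\mid k$.

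We may thus assume that each $W$ is a module of a single simple ideal $\s$. Let $h\in\g_\C$ be equal to $\mathrm{diag}(1-\frac1n,-\frac1n,\dots,-\frac1n)$ in both summands. Its eigenvalues on $W$ are $1-\frac1n$ and $-\frac1n$, so Theorem \ref{deligne} applies to its projection to $\s$.

\emph{Exterior powers.} The eigenvalues of $h$ on any $\g_\C$-module lie in $\frac1n\Z$. In case (b), applying this to $\C^d$ gives $d\mid n$. But the negative eigenvalue of $h$ on $W$ is $-t/d$ or $-(d-t)/d$, which is at most $-2/n$. So (b) does not occur.

\emph{Spin and orthogonal modules.} In case (c) the eigenvalues on $W$ are $\pm\frac12$, so $n=2$. Every nontrivial irreducible $\g_\C$-submodule of $\C^d$ contributes a positive eigenvalue of $h$. Hence there is just one such submodule. It is $\mathrm{Sym}^aS\otimes\mathrm{Sym}^bS'$ with $a+b=2$, and has dimension at most $4$. The vectors annihilated by $\g_\C$ therefore form a nondegenerate subspace of dimension at least $3$, and $\g_\C$ commutes with an $\mathfrak{so}_3$ acting inside this subspace. Under this $\mathfrak{so}_3$ the module $W$ is a sum of two-dimensional irreducible modules. So $\mu(W)$ is even.

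Note that if $W^*\in\mathcal W$ for some $W$, then $S^*$ or $S'^*$ occurs in $V_\C$, which forces $n=2$. If $\s$ acts as $\mathfrak{so}(W)$, we thus have $n=2$. Then $S$ is symplectic, so its multiplicity $\mu(W)$ in the orthogonal module $W$ is even.

\emph{Linear and symplectic modules.} It remains to treat the case where $\s$ acts as $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ for one, and hence for every, $W\in\mathcal W$.

Suppose that two different members of $\mathcal W$ belong to the same ideal. Having equal dimension, they are dual to each other. Then $n=2$, and $\mathcal W$ splits into dual pairs with equal values of $\mu$. So $k$ is even.

Otherwise $\h_\C=\prod_W\mathfrak{sl}(W)$ or $\h_\C=\prod_W\mathfrak{sp}(W)$. In the first case $\h=[\A,\A]$, which has a nonzero nilpotent element if $r\ge2$. Hence $r=1$, and $e=\dim W$ is divisible by $n$.

In the second case $n=2$. The symplectic adjoint is the only anti-automorphism of $\A_\C$ that equals $-1$ on $\h_\C$, so it is defined over $\Q$. It is a $Z$-linear involution of $\A$, and therefore $e$ is a power of $2$. If $e=1$, then $\h$ is the Lie algebra of a symplectic form over $Z$ and has nonzero nilpotent elements. So $e$ is even.

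In all cases \eqref{mult} gives $n\mid k$.
\end{IEEEproof}

\section{Conclusion}\label{conclusion}

The generalized pigeon hole bound can be improved by a vanishing factor exactly when the number of antennas does not divide the code length. When it does divide it, the bound is the true order of the best minimum determinant on all spread profiles. The lower bounds rested on three devices.
\begin{itemize}
\item Consecutive minors of a skew Vandermonde matrix are Galois conjugates (Theorem \ref{explicit}).
\item Users can be separated modulo primes that grow with the constellations (Theorems \ref{sharp} and \ref{flag}).
\item Rational changes of basis turn codes for prescribed rates into a fixed code (Theorem \ref{fixed}).
\end{itemize}

We have not determined $D^*_\kappa$ for profiles that are not spread. For $U$ single antenna users at equal rates and $k=U$, the optimal exponent lies between $U(\frac12+\dots+\frac1U)$ and $U(U-1)/2$. These agree for $U=2$, and are $5/2$ and $3$ for $U=3$. Our proof gives no rate of decay for the function $\eta$ in Corollary \ref{littleo}. It also remains open whether one fixed code with $n=1$ and $k=U=2$ can satisfy $D(N,N)\gg N^{-\delta}$ for \emph{all} $N$ with some $\delta<2$.

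\end{document}
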